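\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ssim}{\Sigma_{sim}}
\newcommand{\Ssyn}{\Sigma_{syn}}

\title{Optimal Channel Simulations and Efficient Interactive Coding\\ for Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeupler, Shahrasbi and Vitercik showed that an insertion-deletion channel over a large alphabet can simulate a symbol corruption channel in real time, with a constant-factor loss in the error rate. We find the optimal constants.

For $n$ uses of a one-way channel with a $\delta$ fraction of errors, the number of symbols that can be conveyed intact is $n(1-2\delta)$, up to $\eps\delta n$. It was known to lie between $n(1-7\delta)$ and $n(1-4\delta/3)$. For interactive channels we simulate $n(1-(2+\eps)\delta)$ rounds with $(1+\eps)\delta n$ corruptions, and we show that neither number can be improved without worsening the other. Both simulations are deterministic and run in polynomial time.

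We also give a polynomial-time, constant-rate interactive coding scheme that tolerates the optimal $1/4-\eps$ fraction of edit corruptions. Efficient schemes were known up to $1/44-\eps$.

All three constructions use a new streaming decoder for synchronization strings and tree codes. After $k$ insertions and deletions it has misplaced at most $\eps k$ of the surviving symbols.
\end{abstract}

\section{Introduction}

A single insertion or deletion leaves the receiver unsure of the position of every later symbol. Synchronization strings~\cite{HS1} repair this by attaching a constant-size label to each symbol. A receiver who may wait for the end of the transmission can then turn $k$ insertions and deletions into $(1+\eps)k$ half-errors.

In a conversation the receiver cannot wait. Haeupler, Shahrasbi and Vitercik~\cite{HSV} therefore introduced \emph{channel simulations}, in which two intermediaries present the parties with an ordinary corruption channel as the symbols arrive. Over a large alphabet, their one-way simulation yields $n(1-\delta)$ rounds with about $6\delta n$ corruptions, for $\delta<1/7$. They also proved that no simulation conveys more than $n(1-4\delta/3)$ symbols intact, or $n(1-7\delta/6)$ in expectation if it is randomized. Their interactive simulation yields about $n(1-4\delta)$ rounds with about $10\delta n$ corruptions, for $\delta<1/14$. Haeupler and Shahrasbi~\cite{HS2} later obtained simulations in near-linear time, again with a constant-factor loss.

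\paragraph{Interactive communication.}
Schulman~\cite{Sch} showed that any two-party protocol can be protected against a constant fraction of substitutions at constant rate. Braverman and Rao~\cite{BR} identified $1/4$ as the largest tolerable fraction, and Ghaffari and Haeupler~\cite{GH} reached it efficiently.

Braverman, Gelles, Mao and Ostrovsky~\cite{BGMO} extended the model to insertions and deletions and tolerated a $1/18-\eps$ fraction of \emph{edit corruptions}. Sherstov and Wu~\cite{SW} raised this to $1/4-\eps$. If outputs are due at a fixed round that both parties are sure to reach, the limit is $1/6$ instead~\cite{BGMO}, and this is the figure quoted in~\cite{HSV}. The schemes of~\cite{BGMO,SW} take exponential time. To our knowledge, the largest fraction handled in polynomial time is still the $1/44-\eps$ of~\cite{HSV}; see also the survey~\cite{HS3}.

\subsection{Our results}

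Our first result gives the optimal form of the large-alphabet simulation theorem of~\cite{HSV}. The alphabet $\Ssyn$ below depends on $\eps$ and $c$ only, and not on $n$, $\delta$ or $\Ssim$.

\begin{theorem}[Summary of Theorems \ref{thm:owlower}, \ref{thm:ow}, \ref{thm:intlower} and \ref{thm:int}]\label{thm:main}
Consider $n$ uses of a channel over $\Sigma$ with a $\delta$ fraction of synchronization errors, and let $\eps>0$.
\begin{enumerate}
\item[(a)] Let the channel be one-way and $\delta<1/2$. If $|\Sigma|\ge|\Ssim||\Ssyn|$, one can simulate $n$ rounds over $\Ssim$ with at most $(2+\eps)\delta n$ corruptions. No simulation, even a randomized one, guarantees more than $n(1-2\delta)$ uncorrupted symbols.
\item[(b)] Let the channel be interactive and let $c\ge1$ be an integer. If $|\Sigma|\ge|\Ssim|^c|\Ssyn|$, one can simulate $n(1-2(1+1/c+\eps)\delta)$ rounds, up to rounding, with at most $(1+\eps)\delta n$ corruptions. For $\delta\le1/4$, a simulation with at most $K$ corruptions has at most $n(1-4\delta)+2K$ rounds.
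\end{enumerate}
Both simulations are deterministic and run in polynomial time.
\end{theorem}

With $c=1$, part (b) has the length and the alphabet condition of~\cite{HSV} and a tenth of the corruptions. As $c$ grows it approaches $n(1-2\delta)$ rounds with $\delta n$ corruptions, which meets the impossibility bound with equality.

Our second result replaces $1/44$ by the optimal constant, under either convention for when outputs are due.

\begin{theorem}\label{thm:coding}
Let $\eps>0$ and $\delta\le1/4-\eps$. There is a polynomial-time, private-coin coding scheme over a constant-size alphabet that simulates any $m$-round alternating binary protocol in $n=O(m)$ rounds. Against $\delta n$ edit corruptions, both parties output the correct transcript with probability $1-2^{-\Omega(m)}$. If $\delta\le1/6-\eps$, each party does so by the time it has received $(1/2-\delta)n$ symbols.
\end{theorem}

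Outputs here are irrevocable, and the parties are not told when the execution ends. Theorem~\ref{thm:coding} does not follow from Theorem~\ref{thm:main}, because at $\delta=1/4$ the simulated channel has error rate $1/2$.

The common tool is Theorem~\ref{thm:decode}. The streaming decoder of~\cite{HS1} allows about one misdecoding per insertion, while ours allows $\eps$. For substitutions only, Gupta and Zhang~\cite{GZ}, building on the list tree codes of Braverman and Efremenko~\cite{BE}, constructed \emph{sensitive layered codes}, which misdecode at most $\eps n$ uncorrupted symbols. Theorem~\ref{thm:decode} is an edit-distance counterpart whose loss is proportional to the number of errors.

We do not treat the binary simulations of~\cite{HSV}. Our running times are polynomial rather than near-linear, and our label alphabets have size $\exp(\mathrm{poly}(1/\eps))$ rather than $\mathrm{poly}(1/\eps)$. We leave open whether the optimal pair in Theorem~\ref{thm:main}(b) can be reached with $c=1$.

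\subsection{The Organization of the Paper}
Section~\ref{sec:def} fixes the models and states the decoding theorem. Section~\ref{sec:sim} contains the simulations and the matching bounds, and Section~\ref{sec:coding} the coding scheme. The decoding theorem is proved in Section~\ref{sec:decode}, independently of the rest.

\section{Definitions and preliminaries}\label{sec:def}

We write $E=\delta n$ for the adversary's budget and assume that it is an integer. Logarithms are binary. Hidden constants may depend on the fixed parameters, such as $\eps$, $\eta$, $c$ and $d$.

\paragraph{Error model and channels.}
On a \emph{one-way} channel the sender transmits at most $n$ symbols, and the adversary makes at most $E$ insertions and deletions.

For the \emph{interactive} channel we use the model of~\cite{BGMO,HSV}. Let $N=n/2$. Alice speaks first, and a party answers each symbol it receives with one symbol. The execution ends when a party that has already sent $N$ symbols receives another. The adversary may make $E$ \emph{edit corruptions}. Each deletes a message and hands an arbitrary symbol either to its addressee (a \emph{substitution}) or back to its sender (a \emph{bounce}). The adversary knows the inputs and the entire past, but not future coin tosses.

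A message that is not bounced is a \emph{crossing}, and it is \emph{intact} if it is not substituted either. Crossings alternate in direction. A crossing from Alice together with the next crossing is a \emph{round trip}. The party at which the execution ends has sent $N$ messages. Hence
\begin{equation}\label{eq:trips}
\text{an execution with $u$ bounces contains at least $N-u$ round trips.}
\end{equation}

\paragraph{Labelings and alignments.}
Let $G$ be a directed acyclic graph with vertex set $V$, a root $v_0$, and a labeling $\lambda:V\to[q]$. A sender follows a directed path $v_0,v_1,\dots,v_I$ and emits $\lambda(v_1),\dots,\lambda(v_I)$. If $G$ is a path, $\lambda$ plays the role of a synchronization string. If $G$ is a tree, it plays the role of a tree code.

An \emph{alignment} of a word $r_1\dots r_T$ with the sender's path is a set of pairs $(t,i)$, strictly increasing in both coordinates, with $r_t=\lambda(v_i)$. Its \emph{cost} is the number of unmatched positions, namely $T+I$ minus twice the number of pairs. The least cost of an alignment is the edit distance of the two words.

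\begin{theorem}\label{thm:decode}
For every $d$ and $0<\eps\le1$ there is a $q$ with the following property. Every such graph $G$ with in- and out-degrees at most $d$ has a labeling $\lambda:V\to[q]$, computable deterministically in time $|V|^{O(1)}$, and a streaming decoder. On reading $r_t$, the decoder outputs a vertex or $\bot$ in time $O(|V|t)$. For every path, every word and every alignment of cost $k$, the output at time $t$ is $v_i$ for all but $\eps k$ pairs $(t,i)$ of the alignment.
\end{theorem}

We call the exceptional pairs \emph{misdecoded}. The guarantee holds for all alignments at once, and we will apply it to some that the channel did not produce.

\section{Channel Simulations}\label{sec:sim}

As in~\cite{HSV}, intermediaries $C_A$ and $C_B$ use the given channel on behalf of Alice and Bob.

\subsection{One-way simulation over a large alphabet}

\begin{definition}[\cite{HSV}]
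A one-way simulation of $n'$ rounds proceeds in phases. In phase $i$, Alice gives $X_i\in\Ssim$ to $C_A$, which may then send some symbols. Whenever $C_B$ receives a symbol, it may reveal symbols to Bob. In every execution $C_B$ must reveal exactly $n'$ symbols. The $i$th of them is \emph{uncorrupted} if it equals $X_i$ and is revealed in phase $i$.
\end{definition}

The impossibility bound uses the requirement that $C_B$ always finishes.

\begin{theorem}\label{thm:owlower}
Let $\delta<1/2$. For every one-way simulation, deterministic or randomized, and every input, some adversary leaves at most $n-2E$ symbols uncorrupted.
\end{theorem}

\begin{proof}
Each uncorrupted symbol needs its own phase in which $C_B$ receives something. So we may assume that $C_A$ sends at least $n-2E$ symbols. The adversary lets the first $n-2E$ through and picks a complete word $y$ that $C_A$ might send with this prefix.

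The last $E$ symbols of $y$ could be deleted, so $C_B$ must finish within the first $|y|-E\le n-E$ symbols of $y$. At most $E$ of these have not yet arrived, and the adversary inserts them at once, in the current phase. Then $C_B$ finishes after being active in at most $n-2E$ phases.
\end{proof}

\begin{theorem}\label{thm:ow}
For every $0<\eps\le1$ there is an alphabet $\Ssyn$ such that, if $\delta<1/2$ and $|\Sigma|\ge|\Ssim||\Ssyn|$, there is a deterministic polynomial-time one-way simulation of $n$ rounds with at most $(2+\eps)E$ corruptions.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:decode} to the path $0,1,\dots,n$ with parameter $\eps_0=\eps/4$. In phase $i$, $C_A$ sends $(X_i,\lambda(i))$, and we call $X_i$ the \emph{payload}.

$C_B$ catches up at double speed, as in~\cite{HSV}. Suppose it has revealed $p$ symbols, and the label $r_t$ of the $t$th received symbol decodes to $a_t$.
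\begin{itemize}
\item If $a_t=\bot$ or $a_t\le p$, it reveals nothing. We call such a time $t$ \emph{low}.
\item If $a_t=p+1$, it reveals the payload.
\item If $a_t\ge p+2$, it reveals a dummy symbol and then the payload.
\end{itemize}
Next, $C_B$ tests whether $r_1\dots r_t$ is within edit distance $E$ of the whole string $\lambda(1)\dots\lambda(n)$. If so, it pads its output to $n$ symbols and stops. The complete received word passes this test, so $C_B$ stops at some time $T$.

At that time some alignment with the whole string has $L$ pairs, where $T+n-2L\le E$. At most $\eps_0E$ of its pairs are misdecoded. So $a_t$ is defined and strictly increasing on a set $Z$ of at least $L-\eps_0E$ times.

We first count the low times. Charge a low time outside $Z$ to itself. Charge a low time $t\in Z$ to the earlier time $s$ at which $C_B$ revealed its $a_t$th symbol. Then $a_s\ge a_t$, so $s\notin Z$. The time $s$ is not low, and it is charged at most twice. Hence there are at most $2(T-L+\eps_0E)$ low times.

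Suppose the adversary has made $I$ insertions and $D$ deletions by time $T$. Then $T-I$ genuine symbols have arrived, and at most $\eps_0E$ of them are misdecoded. A correctly decoded genuine symbol that is not low is revealed uncorrupted unless $a_t>p+2$. In that case call it \emph{high}.

Consider $\max(i-p,0)$, where $i$ counts the sent symbols deleted or delivered so far. This quantity starts at $0$ and grows only through deletions and misdecoded genuine symbols, by at most one each. It drops by one at every high symbol. So there are at most $D+\eps_0E$ high symbols.

The number of uncorrupted symbols is therefore at least
\begin{align*}
(T-I)-\eps_0E-2(T-L+\eps_0E)-(D+\eps_0E)&=(2L-T)-(I+D)-4\eps_0E\\
&\ge n-2E-\eps E.\qedhere
\end{align*}
\end{proof}

\subsection{Interactive simulation over a large alphabet}

\begin{definition}[\cite{HSV}]
In an interactive simulation of $n'=2M$ rounds, Alice first gives $X_1$ to $C_A$. When $C_B$ reveals its $i$th symbol $\tilde X_i$, Bob answers with $Y_i$. When $C_A$ reveals its $i$th symbol $\tilde Y_i$, Alice answers with $X_{i+1}$, unless $i=M$. Apart from this start, an intermediary acts only between receiving a message and sending the next. In every execution each must reveal exactly $M$ symbols. Each $\tilde X_i\ne X_i$ and each $\tilde Y_i\ne Y_i$ is a \emph{corruption}.
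\end{definition}

\begin{theorem}\label{thm:intlower}
Let $\delta\le1/4$ and $|\Ssim|\ge2$. If an interactive simulation of $n'$ rounds has at most $K$ corruptions in every execution, then $n'\le n-4E+2K$. This holds for every channel alphabet.
\end{theorem}

\begin{proof}
Fix the intermediaries' coins, if any. Whenever the copy of a symbol is revealed before the symbol itself is produced, let the party choose the symbol to differ from its copy.

The adversary allows $N-2E$ undisturbed round trips. It then bounces the next $E$ messages of $C_A$ and answers each as $C_B$ would have. Now $C_A$ has the view of a noiseless execution after $N-E$ round trips. That execution could end without $C_A$ hearing anything more, since the remaining $E$ messages of $C_B$ could all be bounced. So $C_A$ has already revealed all $M$ symbols.

Suppose that $\tilde X_i=X_i$ and $\tilde Y_i=Y_i$. Then $X_i$, $\tilde X_i$, $Y_i$ and $\tilde Y_i$ appeared in this order, so a round trip took place between the appearances of $X_i$ and $\tilde Y_i$. These intervals are disjoint for different $i$, and only $N-2E$ round trips took place before $C_A$ finished. Hence $K\ge M-(N-2E)$.
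\end{proof}

In our simulation an intermediary never skips a symbol. It waits until the symbol it needs is offered, so a corruption spoils only the reception that it hits. Answers are matched to requests by echoing the request's label, a device also used in~\cite{GZ}.

\begin{theorem}\label{thm:int}
For every $0<\eps\le1$ and integer $c\ge1$ there is an alphabet $\Ssyn$ with the following property. If $|\Sigma|\ge|\Ssim|^c|\Ssyn|$ and $M=\lfloor N-(1+1/c+\eps)E\rfloor\ge1$, there is a deterministic polynomial-time interactive simulation of $2M$ rounds with at most $(1+\eps)E$ corruptions.
\end{theorem}

\begin{proof}
Write $Z_1,Z_2,Z_3,\dots$ for $X_1,Y_1,X_2,\dots$. The \emph{front} $f$ of an intermediary is the index of the next symbol it has to reveal. Initially it is $1$ for $C_B$ and $2$ for $C_A$. To \emph{accept} a value is to reveal it as the copy of $Z_f$, obtain $Z_{f+1}$ from the party, and increase $f$ by two. Beyond index $2M$ the intermediaries continue with dummy symbols and do not involve the parties. Thus an intermediary knows all symbols of its own side with index below its front. The two fronts always have different parities.

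Let $G$ have vertices $(t,a)$ for $0\le a\le t\le N+1$, with arcs from $(t,a)$ to $(t+1,a)$ and $(t+1,a+1)$. Label it by Theorem~\ref{thm:decode} with $\eps_0=\eps/(8c)$. The \emph{vertex} of an intermediary's $t$th message is $(t,a)$, where $a$ is the number of values it has accepted. The vertex determines the sender's front.

A message consists of the label of its vertex and up to $c$ \emph{offers}. For each of the last $c$ messages the sender has received, suppose that its label $r$ was decoded to a vertex with front $g$, and that the sender now knows $Z_g$. Then the offer $(r,Z_g)$ is included. This fits in the alphabet when $|\Ssyn|=q(q+1)^c$.

On receiving a message, an intermediary decodes its label. It then looks for an offer bearing the label of its own latest message, and accepts the value of the first such offer if there is one. Finally it sends its next message.

To start, both sides pretend that $C_B$ has sent a first message with vertex $(1,0)$ and no offers, and that it arrived intact. We call this crossing $0$.

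\medskip\noindent\emph{Confused crossings.}
Let crossing $j\ge1$ go from $Q$ to $P$. The latest message of $P$ is that of crossing $j-1$; let $v$ be its vertex. Call crossing $j$ \emph{confused} if one of the last $c$ messages received by $Q$ before it had label $\lambda(v)$ but was not decoded as $v$. We claim that at most $\eps E$ crossings are confused.

Fix the direction from $Q$ to $P$. Let $B$ consist of every $c$th confused crossing in this direction, starting with the first. For $j\in B$, suppose that crossing $j-1$ was the $i_j$th message of $P$, and that $Q$ had received $T_j$ messages when it sent crossing $j$. Let $t_j\in(T_j-c,T_j]$ be the offending reception. Consecutive values $T_j$ differ by at least $c$, so the pairs $(t_j,i_j)$ increase strictly in both coordinates.

The intact crossings from $P$ to $Q$ form an alignment of cost at most $2E$. A pair $(t,i)$ in it conflicts with $(t_j,i_j)$ only if $t_j\le t\le T_j$ or $i=i_j$. So we can add all the pairs $(t_j,i_j)$ after removing at most $c+1$ pairs for each. The new alignment has cost at most $2E+2c|B|$, and all the added pairs are misdecoded. Hence $|B|\le\eps_0(2E+2c|B|)$, which gives $|B|\le4\eps_0E$. Over both directions there are at most $2c\cdot4\eps_0E=\eps E$ confused crossings.

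\medskip\noindent\emph{Corruptions.}
In a crossing that is intact and not confused, any offer bearing the receiver's latest label was computed from the receiver's true front. So it carries the right value. A wrong value is therefore accepted only at a corrupted reception or at a confused crossing. There are at most $(1+\eps)E$ of these.

\medskip\noindent\emph{Progress.}
Just after crossing $j$ is processed, let $f$ be the front of its receiver and $f'$ the front of its sender. Put $\Psi_j=\min(f,f'+1)$, so that $\Psi_0=2$. Fronts never decrease, so
\[
\Psi_{j+1}\ge\Psi_j-1\qquad\text{and}\qquad\Psi_{j+2}\ge\Psi_j .
\]
Call crossing $j+1$ \emph{sound} if it is not confused, crossings $j$ and $j+1$ are intact, and fewer than $c$ bounces occur between them.

We claim that a sound crossing has $\Psi_{j+1}\ge\Psi_j+1$. Its sender has front at least $f\ge\Psi_j$, so it suffices to show that its receiver ends with front at least $\Psi_j+1$. If $f<f'$, then already $f'\ge f+1\ge\Psi_j+1$. If $f>f'$, the sender knows $Z_{f'}$. The request for it is among the sender's last $c$ receptions and was decoded correctly. So $Z_{f'}$ is offered and accepted, and the receiver's front becomes $f'+2\ge\Psi_j+1$.

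Suppose there are $u$ bounces and $s$ substitutions. By~\eqref{eq:trips} we can scan crossings $1,\dots,2(N-u)$ in order. At an unsound crossing, skip it together with the next one, if any. A skip loses at most $2$ compared with a gain of one per crossing. Each substitution causes at most one skip, so there are $b\le s+u/c+\eps E$ skips. Therefore
\[
\Psi_{2(N-u)}\ge2+2(N-u-b)\ge2M+2 .
\]
Both fronts then exceed $2M$, so both intermediaries have finished.
\end{proof}

\section{Applications: Efficient Interactive Coding with Optimal Resilience}\label{sec:coding}

We follow the plan that Ghaffari and Haeupler~\cite{GH} devised for substitutions. One builds an inefficient list-decoding scheme, speeds it up by running it on short subprotocols, and then selects from the list. Here the parties' blocks can be misaligned arbitrarily, and almost everything that one party hears may be forged. We therefore use a guarantee that refers neither to a common clock nor to an error rate.

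Let $\Pi$ be an $m$-round alternating binary protocol with transcript $\pi$. A string of length at most $m$ is \emph{consistent} with a party if that party's bits in it are the ones it would send. The strings consistent with both parties are exactly the prefixes of $\pi$. In running times, computing a next bit of $\Pi$ counts as one operation.

In one \emph{step} a party receives a symbol and then sends one. Alice's first step receives a dummy. We allow executions in which the adversary orders the two parties' steps and chooses the received symbols arbitrarily. A \emph{delivery} consists of two consecutive steps by different parties, where the second receives the symbol sent in the first. A \emph{rally} is a chronological sequence of deliveries that alternate in direction.

\begin{definition}
In an \emph{$\eta$-list scheme} of length $M$ and list size $L$, each party takes $M$ steps. It then outputs at most $L$ strings of length $m$, all consistent with it. A randomized scheme may designate some deliveries as \emph{unlucky}, and the others are \emph{lucky}. In every execution with a rally of at least $\eta M$ lucky deliveries, each party that completes its steps must have $\pi$ on its list.
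\end{definition}

\subsection{An inefficient list scheme}

As in~\cite{BR}, each party describes a growing subtree of the protocol tree by pointers to its earlier messages.

\begin{lemma}\label{lem:base}
For every $0<\eta\le1$ there is a deterministic $\eta$-list scheme with no unlucky deliveries. It has length $O(m)$, list size $4/\eta$, a constant-size alphabet and running time $2^{O(m)}$.
\end{lemma}

\begin{proof}
Let $M=\lceil32m/\eta\rceil$ and $\rho=1+\lceil64/\eta\rceil$. Step $t$ of a party \emph{records} a string $y(t)$ and a pointer $J(t)<t$. A notional step $0$ records the empty string. Regard the steps as a graph with arcs $t\to t-1$ and $t\to J(t)$.

The \emph{instruction} of step $t$ consists of a route of at most $\rho$ arcs from $t-1$ and a string $z$ of length at most one. It sets $J(t)$ to the end of the route, and $y(t)=y(J(t))z$. There are constantly many instructions, so the \emph{histories} (sequences of instructions) form a tree of bounded degree and depth $M$. Label this tree by Theorem~\ref{thm:decode} with parameter $\eta/128$. In each step a party sends the label of its current history.

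The instruction is chosen as follows. The party decodes the received symbol to a history. Let $y'$ be the longest string recorded in that history that is consistent with the party. If $|y'|=m$, then $y'$ gets a vote. The \emph{goal} is $y'$, extended by the party's own next bit if $|y'|<m$ and it is the party's turn.

If decoding fails or the party has already recorded the goal, the route and $z$ are empty. Otherwise let $y^*$ be the longest prefix of the goal that the party has recorded. It follows a shortest route to a step that recorded $y^*$, for at most $\rho$ arcs. If it arrives, $z$ is the bit of the goal that follows $y^*$, and otherwise $z$ is empty.

The final list consists of the strings with at least $\eta M/4$ votes. A party's recorded strings are consistent with it and closed under prefixes. Its \emph{level} is the length of the longest prefix of $\pi$ among them.

Call a step \emph{useful} if it decodes a true history of the other party and has not yet recorded the goal. In such a step the goal is a prefix of $\pi$, and $y^*$ is the longest recorded prefix of $\pi$. Consider the distance from the current step to the nearest step that recorded this longest prefix. It grows by at most one per step. A useful step either raises the level or reduces this distance by at least $\rho-1$. So each party has at most $m+M/(\rho-1)$ useful steps.

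A rally of $\eta M$ deliveries contains at least $\eta M/2-1$ disjoint pairs, each a delivery to Bob followed by the next delivery, to Alice. The rally's deliveries in one direction form an alignment of cost at most $2M$. So at most $\eta M/32$ pairs contain a misdecoded delivery. Consider any other pair. If both senders have recorded $\pi$ by the time they send, then $\pi$ gets a vote at both parties. Otherwise, let $a$ be Alice's level when she sends.
\begin{itemize}
\item If $a=m$, then Bob has not recorded $\pi$, and his receiving step is useful.
\item Suppose that $a<m$ and neither receiving step is useful. Then Bob has recorded his goal, which has length $a+1$ if he speaks after the first $a$ bits of $\pi$, and length $a$ if Alice does. In both cases Alice's goal is longer than $a$, and she has recorded it. So her level has risen during this pair, which can happen at most $m$ times.
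\end{itemize}
At most $3m+2M/(\rho-1)\le\eta M/8$ pairs are thus lost. So $\pi$ gets at least $\eta M/2-1-\eta M/32-\eta M/8\ge\eta M/4$ votes at each party.
\end{proof}

\subsection{Boosting}

\begin{lemma}\label{lem:boost}
Let $m$ be large and $b=\lceil\log^2m\rceil$. There is an $m^\circ=\Theta(b)$ with the following property. From an $(\eta/4)$-list scheme for $m^\circ$-round protocols, of length $M^\circ=\Theta(b)$ and list size $L$, one obtains an $\eta$-list scheme for $m$-round protocols over the same alphabet. It has length $O(m)$ and list size $16L/\eta$, and its running time is larger by a factor $m^{O(1)}$.

The new scheme consists of blocks of $M^\circ$ steps. A delivery is unlucky if it is unlucky for the inner scheme or if it joins an \emph{unlucky pair} of blocks. A block may start at any time while the other party is in some block. Conditioned on the past, these two blocks form an unlucky pair with probability $2^{-\Omega(b)}$.
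\end{lemma}

\begin{proof}
Each party keeps a prefix-closed set of strings consistent with it, called $Y_A$ or $Y_B$, which initially contains only the empty string. These sets will have size $O(m)$. Their intersection consists of the prefixes of some prefix $z$ of $\pi$. We first describe a noiseless protocol $\Pi^\circ$ that finds $z$ and extends it.

\medskip\noindent\emph{The subprotocol.}
A string $v\in Y_A$ is a prefix of $z$ if and only if $v\in Y_B$. The tree $Y_A$ has degree at most three. So every subtree with at least two nodes has an edge whose removal leaves parts of at most $5/6$ of its size. By repeatedly asking whether the lower end of such an edge is in $Y_B$, Alice can locate $z$ with at most $D=O(\log m)$ queries.

Let $g=\lceil\log m\rceil$ and $R=D+2g$, and let $\mathbb F$ be the field of size $2^{4g}$. Each party holds $R$ random elements of $\mathbb F$ and begins by sending them. Let $s_1,\dots,s_R$ be the coordinatewise sums. Let $h_j(y)$ be the value at $s_j$ of the polynomial whose coefficients, from the leading one down, are the bits of $1y$. Call $j$ \emph{bad} if $h_j$ is not injective on $Y_A\cup Y_B$. Two distinct strings collide for at most $m$ values of $s_j$, so a uniform $s_j$ is bad with probability $O(1/m)$.

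The search takes $R$ iterations and backtracks in the manner of~\cite{FRPU}. To query $v$ in iteration $j$, Alice sends $h_j(v)$, and Bob says whether this value lies in $h_j(Y_B)$. Alice keeps a sequence of answers. In each iteration she first repeats the last query in it that was answered yes, if there is one. If Bob now says no, she deletes the final answer of the sequence. Otherwise, unless her search is complete, she asks the next query and appends the answer.

A ``no'' is never false. The strings answered yes extend one another, so the sequence is correct exactly when its last yes is correct. In particular, a correct sequence is never shortened. Consider the length of the correct initial part minus the number of answers after it. Until the search is correctly completed, this number rises by one in each iteration that is not bad, and falls by at most one in a bad iteration. So if at most $g$ iterations are bad, Alice ends with $z$.

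She then sends $h_1(z),\dots,h_R(z)$, from which Bob identifies $z$ in $Y_B$. Finally they run $b$ further rounds of $\Pi$ from $z$, or fewer if $\Pi$ ends. If a party cannot identify a string, it uses the empty string for $z$.

With padding, $\Pi^\circ$ is an alternating binary protocol of a fixed length $m^\circ=\Theta(b)$. From any transcript of $\Pi^\circ$ consistent with it, a party reads off a \emph{result}. This is a string of its own set extended by at most $b$ bits, and it is consistent with the party in $\Pi$.

\medskip\noindent\emph{The scheme.}
Each party runs $K=\lceil16\lceil m/b\rceil/\eta\rceil$ blocks by its own count of steps. At the start of a block it draws fresh field elements. It then runs the inner scheme on $\Pi^\circ$ with its current set. At the end of the block it adds the results of all listed transcripts, with their prefixes, to its set. Each distinct result of length $m$ gets a vote. The final list consists of the strings with at least $\eta K/16$ votes. The sets have size at most $1+KLb=O(m)$, and the list has size at most $16L/\eta$.

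A block of Alice and a block of Bob form an unlucky pair if their sets and field elements make more than $g$ indices bad. When the later block starts, both sets and the other party's elements are already fixed. The sums $s_j$ are then uniform and independent. So the pair is unlucky with conditional probability at most $2^R\cdot O(1/m)^g=2^{-\Omega(b)}$.

\medskip\noindent\emph{Correctness.}
Take a rally of $\eta KM^\circ$ lucky deliveries. Along it both parties' block numbers are nondecreasing. So it splits into at most $2K$ consecutive rallies, each within one pair of blocks. Call a pair \emph{rich} if its rally has at least $\eta M^\circ/4$ deliveries. The rich pairs hold at least $\eta KM^\circ/2$ deliveries.

Repeatedly choose the first remaining rich pair, and discard all pairs that share a block with it. Each choice removes at most $4M^\circ$ deliveries. So we obtain at least $\eta K/8$ rich pairs whose blocks increase strictly on both sides.

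The steps of one chosen pair form an execution of the inner scheme. Hence the true transcript of $\Pi^\circ$ is on the list of each of the two blocks, once that block is completed. The pair is not unlucky, so the common prefix $z$ grows by $b$ bits or reaches $\pi$. Both blocks end before their parties begin the blocks of the next chosen pair. From the $\lceil m/b\rceil$th chosen pair on, $\pi$ therefore gets a vote. This gives at least $\eta K/8-\lceil m/b\rceil\ge\eta K/16$ votes.
\end{proof}

\subsection{From lists to a unique answer}

We use the high-noise codes of Haeupler and Shahrasbi~\cite{HS1} in the following form. For every $\beta>0$ there are a constant-size alphabet $\Gamma$ and, for all large $N$, a polynomial-time map $\mathrm{Enc}:\{0,1\}^N\to\Gamma^N$ under which distinct codewords have no common subsequence longer than $\beta N$. Shorter messages are padded with zeros.

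\begin{proof}[Proof of Theorem~\ref{thm:coding}]
By padding we may assume that $m$ is large. Let $P=\lceil2/\eps\rceil$ and $\eta=1/P$. Start from Lemma~\ref{lem:base} with parameter $\eta/16$ and apply Lemma~\ref{lem:boost} twice. This gives an $\eta$-list scheme for $\Pi$ of length $M=\Theta(m)$ and constant list size $L$. The innermost protocols have $O((\log\log m)^2)$ rounds, so the running time is polynomial.

Let $N=PM$. Each party runs this list scheme $P$ times in succession, and we call these runs \emph{phases}. Its \emph{candidates} are the strings on the lists of its completed phases, so there are at most $PL$ of them. Take $\mathrm{Enc}$ with $\beta=1/(P^2L)$. In step $i$ a party sends its list-scheme symbol together with the set
\[
\{\mathrm{Enc}(y)[i]: y\text{ is one of its candidates}\}\subseteq\Gamma .
\]

The \emph{score} of a candidate $y$ is the largest $k$ for which there are receptions $t_1<\dots<t_k$ and indices $i_1<\dots<i_k$ such that $\mathrm{Enc}(y)[i_j]$ lies in the set received at $t_j$. It is computed by dynamic programming. As soon as a candidate's score exceeds $E+M$, the party outputs that candidate. It keeps communicating afterwards.

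\medskip\noindent\emph{No output is wrong.}
A candidate $y\ne\pi$ is consistent with its owner, so it is not a candidate of the other party. Corrupted receptions contribute at most $E$ to its score. The intact ones split into at most $PL$ common subsequences of $\mathrm{Enc}(y)$ with other codewords. They contribute at most $PL\beta N=M$.

\medskip\noindent\emph{Few deliveries are unlucky.}
Fix one of the two boosting levels, with blocks of $M^\circ$ steps. Regard a party as being in a block until it starts its next one. If a delivery joins two blocks, then the later block started while the other party was in the earlier one. There are at most $2N/M^\circ$ block starts, and each creates an unlucky pair with conditional probability $2^{-\Omega(M^\circ)}$. More than $M/(4M^\circ)$ unlucky pairs therefore arise with probability at most
\[
2^{2N/M^\circ}\cdot2^{-\Omega(M)}=2^{-\Omega(m)},
\]
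since $M^\circ\to\infty$. A pair holds at most $2M^\circ$ deliveries. So with probability $1-2^{-\Omega(m)}$, the two levels together have at most $M$ unlucky deliveries. Assume this from now on.

\medskip\noindent\emph{The transcript is output.}
Suppose there are $u$ bounces and $s$ substitutions, so $u+s\le E$. By~\eqref{eq:trips} there are $N-u$ round trips. Discard the last one, and those that contain a substitution or an unlucky delivery. At least $N-E-M-1$ remain, and they form a rally.

The first $M$ of them contain $2M$ deliveries, spread over at most $2P$ pairs of phases. So some pair of phases holds a rally of $\eta M$ lucky deliveries, and both of these phases list $\pi$. After $M$ more round trips both phases are over. Each later round trip of the rally adds one to the score of $\pi$ at both parties. That score therefore reaches $N-E-3M-1$. Since
\[
N-2E\ge4\eps N\ge8M,
\]
it exceeds $E+M$.

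Finally let $\delta\le1/6-\eps$. When a party has received $N-E$ symbols, at least $N-E-u-1$ round trips are complete. The same count shows that $\pi$ then has score at least $N-2E-3M-2$. This exceeds $E+M$ because $N-3E\ge6\eps N\ge12M$.
\end{proof}

\section{Streaming Decoding of Synchronization Strings and Tree Codes}\label{sec:decode}

We now prove Theorem~\ref{thm:decode}. The decoder grows a tree of explanations for the received word, and each received symbol may pay for only one of them. This keeps the tree small. The labeling ensures that a small tree rarely agrees with the sender's path by accident.

\subsection{Sparse labelings}

A \emph{point} is a pair $(v,t)$ of a vertex and an integer time. A \emph{move} is either a \emph{tick} from $(v,t)$ to $(v,t+1)$, or goes from $(v,t)$ to $(v',t)$ along an arc of $G$. A \emph{timed tree} is a rooted tree whose nodes are mapped to points, not necessarily injectively, so that each edge, directed away from the root, is a move. A \emph{timed path} is the special case of a path.

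A timed path has $w$ \emph{collisions} with a timed tree if it has $w$ nodes, with distinct times and distinct vertices, each of which has a partner in the tree with the same time, a different vertex and the same label.

\begin{definition}
A labeling is \emph{$\gamma$-sparse} if, in every timed tree with $L$ edges, every path from the root has at most $\gamma L$ collisions with the tree.
\end{definition}

We use the deterministic local lemma of Chandrasekaran, Goyal and Haeupler~\cite{CGH} in the following form. Let finitely many events be determined by independent variables with constant-size domains. Suppose that numbers $x(A)\in(0,1/2]$ satisfy $\Pr[A]\le x'(A)^2$, where $x'(A)=x(A)\prod_{A'}(1-x(A'))$ and $A'$ ranges over the other events sharing a variable with $A$. Then an assignment avoiding all the events can be found deterministically. The time is polynomial in the numbers of variables and events, in $\max_A1/x'(A)$, and in the time to compute an event's probability under a partial assignment.

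\begin{lemma}\label{lem:sparse}
For every $d$ and $0<\gamma\le1$ there is a $q$ such that every directed acyclic graph with in- and out-degrees at most $d$ has a $\gamma$-sparse labeling by $[q]$. It can be computed deterministically in time $|V|^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\beta=(\gamma/13)^2$ and $\ell=\lceil\max(\log|V|,1/\beta)\rceil$. We forbid two kinds of configuration.
\begin{enumerate}
\item[(i)] A timed tree with $L\le\ell$ edges, and a path from its root having more than $\beta L$ collisions with it. This configuration has \emph{weight} $L$.
\item[(ii)] A timed path and an arbitrary timed tree, each with at most $\ell$ edges, having more than $\beta\ell$ collisions. This configuration has weight $\ell$.
\end{enumerate}
Choose the labels uniformly and independently. An event specifies a configuration up to a shift of time, including its pairs of colliding nodes. It occurs if all the specified pairs have equal labels.

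An event of weight $L$ involves at most $4L$ labels. Its equalities form a graph with more than $\beta L$ non-isolated vertices, so its probability is at most $q^{-\beta L/2}$.

Each vertex is involved in at most $B^L$ events of weight $L$, where $B$ depends only on $d$. Indeed, there are $2^{O(L)}$ choices for the shapes, the moves, the node placed at the given vertex, and the two sets of colliding nodes. Those two sets determine the pairing, since the times are distinct. In (ii) we also place the second object, in at most $|V|(2\ell+1)=2^{O(\ell)}$ ways.

Give an event of weight $L$ the value $x=(4B)^{-L}$. The values of the events involving any one vertex sum to at most $1/3$. So
\[
x'\ge(4B)^{-L}(2/3)^{4L}\ge(24B)^{-L},
\]
and the condition of the local lemma holds for $q\ge(24B)^{4/\beta}$. The number of events and $\max1/x'$ are $|V|^{O(1)}$. The conditional probability of a system of equalities is easy to compute. We thus find a labeling with no forbidden configuration in polynomial time.

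It remains to treat a tree with $L>\ell$ edges. Cut the path into at most $2L/\ell$ pieces with at most $\ell$ edges each. By cutting an Euler tour, cover the tree by at most $3L/\ell$ subtrees with at most $\ell$ edges each.

A piece with fewer than $\sqrt\beta\,\ell$ ticks accounts for at most $\sqrt\beta\,\ell+1\le2\sqrt\beta\,\ell$ collisions, since collisions have distinct times. Such pieces contribute at most $4\sqrt\beta L$ in total.

A subtree spans a time interval of length at most $\ell$. So it overlaps in time with at most $\beta^{-1/2}+2\le3\beta^{-1/2}$ of the other pieces. By (ii) it has at most $\beta\ell$ collisions with each. These contribute at most $9\sqrt\beta L$ in total. The sum is $13\sqrt\beta L=\gamma L$.
\end{proof}

\subsection{The decoder}

\begin{proof}[Proof of Theorem~\ref{thm:decode}]
Let $\kappa=2+\lceil4/\eps\rceil$ and $\gamma=\eps/(40\kappa)$, and take a $\gamma$-sparse labeling.

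The decoder keeps a set of points called \emph{anchors}, with at most one for each time. Initially the only anchor is $(v_0,0)$. A positive time is \emph{free} while it has no anchor. On reading $r_t$, the decoder looks for an \emph{extension}. This is a timed path from an anchor to a point of time $t$, with some of its points marked, such that:
\begin{itemize}
\item the last point is marked, and the marked points have distinct free times;
\item every marked point $(v,s)$ has $\lambda(v)=r_s$;
\item the length of the path is at most $\kappa$ times the number of marked points.
\end{itemize}
If extensions exist, the decoder picks one, makes its marked points anchors, and outputs the vertex of its last point. Otherwise it outputs $\bot$.

The search is a dynamic program over the points of time at most $t$. It maximizes $\kappa$ times the number of marks minus the length, and remembers whether the current time has been marked. This takes time $O(|V|t)$.

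Fix the sender's path and an alignment of cost $k$. The \emph{true} points are $(v_0,0)$ and the points $(v_i,t)$ for the pairs $(t,i)$. Let $\Gamma$ be a timed path that follows the sender's path through all the true points. Suppose that a stretch of $\Gamma$ between two true points contains $j$ true points after the first and passes $k'$ unmatched positions. Then its length is $2j+k'$.

An anchor that is not a true point is \emph{stray}. A pair $(t,i)$ is \emph{stolen} if time $t$ ever receives a stray anchor. It is \emph{silent} if it is not stolen and the output at time $t$ is $\bot$. Every misdecoded pair is stolen or silent. Let $w$ and $z$ be the numbers of stolen and silent pairs.

\medskip\noindent\emph{Silent pairs.}
Take a silent pair with time $t$. Let $t'$ be the latest time that holds a true anchor when $r_t$ arrives. Every pair with time in $(t',t]$ that is not stolen has a free time at that moment, so it is silent.

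Let $z'$ and $w'$ count the silent and stolen pairs with times in $(t',t]$. Mark the silent ones on the corresponding stretch of $\Gamma$. The result is not an extension, because the output was $\bot$. Hence $\kappa z'<2z'+2w'+k'$.

Apply this to the last silent pair, then to the last silent pair with time at most $t'$, and so on. The stretches obtained have disjoint interiors and cover all silent pairs. So
\begin{equation}\label{eq:silent}
z\le\frac{2w+k}{\kappa-2}\le w+k .
\end{equation}

\medskip\noindent\emph{Stolen pairs.}
Call an extension used by the decoder \emph{stray} if it creates a stray anchor. Let $\Lambda$ be the total length of the stray extensions. They create three kinds of anchor.
\begin{itemize}
\item Stray anchors. There are at most $w+k$, since the time of each is stolen or unmatched.
\item True anchors at the end of an extension. There is at most one per stray extension, so at most $w+k$ in all.
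\item Other true anchors. Each belongs to a silent pair, so there are at most $z$.
\end{itemize}
By~\eqref{eq:silent}, $\Lambda\le\kappa(2w+2k+z)\le3\kappa(w+k)$.

Group the stray extensions by merging their closed time intervals whenever they intersect. The groups occupy disjoint intervals $J$. If the extensions of a group have total length $\Lambda_J$, then $J$ has length at most $\Lambda_J$. Each extension of the group starts at a true point with time in $J$, or at a stray anchor created by an earlier extension of the same group.

Let $\Gamma_J$ be the stretch of $\Gamma$ between the first and last true points with times in $J$. Its length is at most $2\Lambda_J+k_J$, where $k_J$ counts the unmatched positions it passes and $\sum_Jk_J\le k$. Attach the extensions of the group to $\Gamma_J$ in the order of their creation. This gives a timed tree with at most $3\Lambda_J+k_J$ edges, in which $\Gamma_J$ is a path from the root.

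Every stolen pair $(t,i)$ has $t\in J$ for some group. The stray anchor of time $t$ has label $r_t=\lambda(v_i)$ and a vertex other than $v_i$, so it collides with the true point $(v_i,t)$. Different pairs have different times and different vertices $v_i$. Summing the sparsity bound over the groups gives
\[
w\le\gamma(3\Lambda+k)\le10\gamma\kappa(w+k)=\frac\eps4(w+k).
\]
Thus $w\le\eps k/3$. By~\eqref{eq:silent}, $z\le\frac\eps4\cdot\frac53k$. Hence $w+z\le\eps k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} M. Braverman and K. Efremenko. List and unique coding for interactive communication in the presence of adversarial noise. \emph{FOCS}, 2014.
\bibitem{BGMO} M. Braverman, R. Gelles, J. Mao and R. Ostrovsky. Coding for interactive communication correcting insertions and deletions. \emph{ICALP}, 2016. arXiv:1508.00514.
\bibitem{BR} M. Braverman and A. Rao. Towards coding for maximum errors in interactive communication. \emph{STOC}, 2011.
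\bibitem{CGH} K. Chandrasekaran, N. Goyal and B. Haeupler. Deterministic algorithms for the Lov\'asz local lemma. \emph{SIAM J. Comput.}, 2013. arXiv:0908.0375.
\bibitem{FRPU} U. Feige, P. Raghavan, D. Peleg and E. Upfal. Computing with noisy information. \emph{SIAM J. Comput.}, 1994.
\bibitem{GH} M. Ghaffari and B. Haeupler. Optimal error rates for interactive coding II: efficiency and list decoding. \emph{FOCS}, 2014. arXiv:1312.1763.
\bibitem{GZ} M. Gupta and R. Y. Zhang. Efficient interactive coding achieving optimal error resilience over the binary channel. arXiv:2207.01144, 2022.
\bibitem{HS1} B. Haeupler and A. Shahrasbi. Synchronization strings: codes for insertions and deletions approaching the Singleton bound. \emph{STOC}, 2017. arXiv:1704.00807.
\bibitem{HS2} B. Haeupler and A. Shahrasbi. Synchronization strings: explicit constructions, local decoding, and applications. \emph{STOC}, 2018. arXiv:1710.09795.
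\bibitem{HS3} B. Haeupler and A. Shahrasbi. Synchronization strings and codes for insertions and deletions: a survey. arXiv:2101.00711, 2021.
\bibitem{HSV} B. Haeupler, A. Shahrasbi and E. Vitercik. Synchronization strings: channel simulations and interactive coding for insertions and deletions. \emph{ICALP}, 2018. arXiv:1707.04233.
\bibitem{Sch} L. J. Schulman. Coding for interactive communication. \emph{IEEE Trans. Inform. Theory}, 1996.
\bibitem{SW} A. A. Sherstov and P. Wu. Optimal interactive coding for insertions, deletions, and substitutions. \emph{FOCS}, 2017. ECCC TR17-079.
\end{thebibliography}

\end{document}
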